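# A short proof of the Timashev–Zhgoon theorem on invariant Lagrangian subvarieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let a connected reductive group act on a Hamiltonian variety $M$ with an invariant Lagrangian subvariety $S$. Timashev and Zhgoon proved that the images of the moment maps of $M$ and of $T^*S$ have the same closure. We prove this by computing two differentials at one well-chosen point of $M$. The proof uses no deformation to the normal bundle and no prior result on the moment image of a cotangent bundle. It covers their extension to coisotropic subvarieties without change.

## 1. The theorem

We work over an algebraically closed field $k$ of characteristic zero. Varieties are irreducible and subvarieties are locally closed. Let $G$ be a connected reductive group. We identify $\mathfrak g^*$ with $\mathfrak g$ by the trace form $(\ ,\ )$ of a faithful representation, and write $\perp$ for orthogonal complements in $\mathfrak g$.

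A *Hamiltonian $G$-variety* is a smooth $G$-variety $M$ with an invariant symplectic form $\omega$ and an equivariant *moment map* $\Phi:M\to\mathfrak g$ such that
$$(d_x\Phi(v),\xi)=\omega(\xi x,v)\qquad(x\in M,\ v\in T_xM,\ \xi\in\mathfrak g).\tag{1}$$
Put $\mathfrak g_x=\{\xi\in\mathfrak g:\xi x=0\}$. Formula (1) and equivariance give
$$d_x\Phi(T_xM)=\mathfrak g_x^\perp,\qquad[\Phi(x),\mathfrak g_x]=0.\tag{2}$$

Write $\angle$ for orthogonal complements with respect to $\omega$. A smooth subvariety $S\subset M$ is *coisotropic* if $(T_yS)^\angle\subset T_yS$ for all $y\in S$, and *Lagrangian* if equality holds. A singular subvariety is replaced by its smooth locus.

If $S$ is Lagrangian and $G$-stable, then $\Phi$ is constant on $S$ by (1). Subtracting this $G$-fixed constant, one normalizes $\Phi$ so that $\Phi(S)=0$. The basic example is the zero section of $T^*S$, with the moment map $\mu$ given by $(\mu(\alpha),\xi)=\alpha(\xi y)$ for $\alpha\in T_y^*S$.

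**Theorem** (Timashev–Zhgoon [TZ]). *Let $M$ be a Hamiltonian $G$-variety. Let $S\subset M$ be a smooth $G$-stable subvariety with $\Phi(S)=0$ which is Lagrangian or, more generally, coisotropic. Then*
$$\overline{\Phi(M)}=\overline{\mu(T^*S)}.$$

There is no affineness or quasi-projectivity assumption. The Lagrangian case is the main theorem of [TZ], Theorem 4 there. The coisotropic case is their Theorem 7: by (1), their "special" coisotropic subvarieties are those on which $\Phi$ is constant.

### Previous work

Knop [K1] determined $\overline{\mu(T^*S)}$. By his work and Vinberg's [V], the corank and defect of $T^*S$ are twice the complexity and the rank of $S$. Panyushev [P] showed that the conormal bundle of a $G$-stable subvariety has the same complexity and rank as the ambient variety. The Theorem was found as a generalization of that result.

The only earlier proof of the Theorem that we know is the one in [TZ]. Besides the local structure theorem and the Białynicki-Birula theorem, it has four stages.

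1. The variety $M$, with its Poisson bracket and moment map, is degenerated to $T^*S$.
2. Following Zhgoon [Z], a family of non-generic horospheres in $S$ is constructed. Its conormal bundle is shown to have dense $G$-saturation in $T^*S$, and the moment image of this bundle is computed.
3. This conormal bundle is deformed into $M$. This requires a smoothness theorem for a scheme-theoretic preimage under $\Phi$, proved with normal cones and Hamiltonian vector fields.
4. Fibre dimensions are compared in the family.

### What is new

The contribution of this note is a proof that needs none of these four stages. We define a linear subspace $E\subset\mathfrak g$ from the $G$-variety $S$ alone, and show directly that $\overline{\Phi(M)}=\overline{GE}$ for every $M$ as in the Theorem. The cotangent bundle is just one such $M$.

We work with the attracting set of a fixed-point component of a reductive subgroup, so smoothness is automatic. The key is Step 2 of §3, which finds a point of this component with small stabilizer. At that point the Theorem reduces to linear algebra.

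The use of attracting sets in this subject is due to Knop and Zhgoon (see [Z, §5]), and also occurs in [TZ]. Passing to the fixed points of a reductive stabilizer is a classical device, as in [LR].

The proof occupies §§2–3. In §4 we deduce the formulas of [TZ] for the corank and defect, recovering those of Knop and Vinberg as a special case.

## 2. Set-up

We quote three classical results, none of which involves symplectic geometry. For a representation $V$ of a one-parameter group $\gamma$, let $V_{>0}$, $V_{\ge0}$, $V_{\le0}$ denote the sums of the weight spaces with the indicated weights.

**(A) Local structure theorem** ([BLV]; [K2, Thm. 2.3, Prop. 2.4]; [T, §4.2]). *Let $S$ be a smooth $G$-variety. There are a parabolic subgroup $P$, with unipotent radical $N$ and Levi subgroup $L$, and an $L$-stable subvariety $\Sigma\subset S$ with the following properties. The action map $N\times\Sigma\to S$ is an open embedding, and $L$ acts on $\Sigma$ through a free action of a torus $L/L_0$.*

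**(B) Fixed points** ([I]). *If a reductive group $H$ acts on a smooth variety $M$, then $M^H$ is smooth and $T_x(M^H)=(T_xM)^H$ for all $x\in M^H$.*

**(C) Attracting sets** ([BB, Thm. 4.1]). *Let $\mathbb G_m$ act on a smooth variety $M$, and let $F_0$ be a connected component of the fixed locus. The points $y$ for which $\lim_{t\to0}ty$ exists and lies in $F_0$ form a subvariety. The limit map makes it a locally trivial bundle of affine spaces over $F_0$. The fibre over $x$ has tangent space $(T_xM)_{>0}$ at $x$.*

All the data in the rest of this section are chosen from the $G$-variety $S$, without reference to $M$.

**The group $H$.** Apply (A), fix $s\in\Sigma$, and let $H$ be the identity component of $L_0$. It is reductive, contains $[L,L]$, and fixes $\Sigma$ pointwise. By (A),
$$\mathfrak g_s\cap\mathfrak p=\mathfrak h,\qquad T_sS\cong\mathfrak n\oplus(\text{a trivial module})\quad\text{as an $H$-module}.\tag{3}$$
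Let $\bar P$ be the opposite parabolic with Levi subgroup $L$, and let $\bar{\mathfrak n}\cong\mathfrak n^*$ be the Lie algebra of its unipotent radical. Put $\mathfrak a=\mathfrak l\cap\mathfrak h^\perp$. Then $\mathfrak a$ is central in $\mathfrak l$, and
$$\mathfrak l=\mathfrak h\oplus\mathfrak a,\qquad\mathfrak h^\perp=\mathfrak n\oplus\mathfrak a\oplus\bar{\mathfrak n},\qquad\mathfrak p^\perp=\mathfrak n.\tag{4}$$

**The cocharacter $\gamma$.** Identify cocharacters with their derivatives in $\mathfrak g$. Choose a cocharacter $\lambda$ of the centre $Z(L)$ with positive weights on $\bar{\mathfrak n}\cong\mathfrak g/\mathfrak p$, hence negative weights on $\mathfrak n$. The trace form is rational and positive definite on the cocharacter lattice of $Z(L)$. So, after replacing $\lambda$ by a positive multiple, orthogonal projection gives
$$\lambda=a+\gamma,\qquad a\in\mathfrak a,\quad\gamma\text{ a cocharacter of }Z(L)\cap H.\tag{5}$$
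Either summand may be zero. From now on, subscripts such as $>0$ refer to $\gamma$.

**The subspace $E$.** Since $\gamma$ is central in $H$, it acts on each simple $H$-module with a single weight. For an $H$-module $V$ put
$$V^+=V^H\oplus V_{>0},$$
and let $V^-$ be the sum of the remaining isotypic components. Then $V=V^+\oplus V^-$, and every $H$-linear map $f$ defined on $V$ satisfies $f(V^\pm)=f(V)^\pm$. Define
$$E=(\mathfrak h^\perp)^+=(\mathfrak h^\perp)^H\oplus\mathfrak g_{>0}.$$

## 3. Proof of the Theorem

We prove that
$$\overline{\Phi(M)}=\overline{GE}.\tag{6}$$
This suffices, because $T^*S$ with its zero section also satisfies the hypotheses and has the same $E$.

**Step 1. A subvariety $X$ with $\Phi(X)\subset E$.**

Let $F$ be the connected component of $M^H$ containing $s$, and put
$$X=\{y\in M:\ \lim_{t\to0}\gamma(t)y\text{ exists and lies in }F\}.$$
By (B) and (C), $X$ is a bundle of affine spaces over the smooth variety $F$. So $X$ is smooth and irreducible, and
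$$T_xX=(T_xM)^+\qquad\text{for all }x\in F.\tag{7}$$

For $\xi\in\mathfrak h$, the function $(\Phi,\xi)$ has zero differential along $F$ by (1), and it vanishes at $s$. Hence it vanishes on $F$. Together with equivariance, this gives $\Phi(F)\subset(\mathfrak h^\perp)^H$.

For $y\in X$, the limit $\lim_{t\to0}\gamma(t)\Phi(y)$ exists and lies in $\Phi(F)$. Therefore $\Phi(y)\in\Phi(F)+\mathfrak g_{>0}\subset E$.

**Step 2. A point $x\in F$ with $\mathfrak g_x\subset\mathfrak h\oplus\mathfrak g_{>0}$.**

We have $\mathfrak g_x\cap\mathfrak p\supset\mathfrak h$ for all $x\in F$. The set $F'\subset F$ where equality holds is open, and it contains $s$ by (3). For $x\in F'$, taking orthogonal complements gives $\mathfrak g_x^\perp+\mathfrak n=\mathfrak h^\perp$. By (2), the $H$-linear map $T_xM\to\mathfrak h^\perp/\mathfrak n$ induced by $d_x\Phi$ is therefore surjective. It remains surjective on $H$-invariants. Thus
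$$F'\longrightarrow(\mathfrak h^\perp/\mathfrak n)^H,\qquad x\longmapsto\Phi(x)\bmod\mathfrak n,$$
is a smooth morphism. Its image is open and contains $0$, so it contains the class of $\tau a$ for some $\tau\in k^\times$. Fix $x\in F'$ with
$$\Phi(x)=\tau a+u,\qquad u\in\mathfrak n.$$

The elements $a$ and $u$ lie in $\mathfrak p$ and are $H$-fixed, so they act on $(\mathfrak g/\mathfrak p)_{\le0}$. On this space the weights of $\lambda$ are positive and those of $\gamma$ are non-positive. Hence $\operatorname{ad}a=\operatorname{ad}\lambda-\operatorname{ad}\gamma$ is invertible on it. Now $\operatorname{ad}a$ preserves $\lambda$-weights, while $\operatorname{ad}u$ strictly lowers them. So $\operatorname{ad}\Phi(x)$ is also invertible on $(\mathfrak g/\mathfrak p)_{\le0}$.

By (2), $\operatorname{ad}\Phi(x)$ kills $\mathfrak g_x$. Hence $\mathfrak g_x\cap\mathfrak g_{\le0}\subset\mathfrak g_x\cap\mathfrak p=\mathfrak h$. Since $\mathfrak g_x$ is $\gamma$-stable, we conclude that
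$$\mathfrak g_x\subset\mathfrak h\oplus\mathfrak g_{>0}.\tag{8}$$

The last two steps take place at this point $x$. Recall that a morphism of smooth varieties is dominant if its differential is surjective at one point.

**Step 3. $\Phi(X)$ is dense in $E$.**

By (8), $\mathfrak g_x^\perp\supset\mathfrak h^\perp\cap\mathfrak g_{\ge0}\supset E$. So (7) and (2) give
$$d_x\Phi(T_xX)=(\mathfrak g_x^\perp)^+\supset E.$$
Thus $\Phi:X\to E$ is dominant.

**Step 4. $GX$ is dense in $M$.**

The form $\omega$ identifies $T_sM/T_sS$ with the dual of $(T_sS)^\angle$, which is a submodule of $T_sS$. Hence the $H$-module $T_sM$ is isomorphic to a direct summand of $T_sS\oplus(T_sS)^*$. By (3) and (4), the latter module agrees with $\mathfrak h^\perp$ up to trivial summands. Applying (7) at both $x$ and $s$, we get
$$\dim(T_xM)^-=\operatorname{codim}X=\dim(T_sM)^-\le\dim(\mathfrak h^\perp)^-.$$
On the other hand, the map
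$$(\mathfrak h^\perp)^-\longrightarrow(T_xM)^-,\qquad\xi\longmapsto\xi x,$$
is injective, because $\mathfrak g=\mathfrak h\oplus E\oplus(\mathfrak h^\perp)^-$ and $\mathfrak g_x\subset\mathfrak h\oplus E$ by (8). It is therefore bijective. By (7), $\mathfrak gx+T_xX=T_xM$, so the action map $G\times X\to M$ is dominant.

Steps 3 and 4 give $\overline{\Phi(M)}=\overline{G\,\Phi(X)}=\overline{GE}$. This proves (6) and the Theorem. $\qquad\blacksquare$

## 4. Corank and defect

The *complexity* $c(S)$ is the codimension of a general orbit of a Borel subgroup $B$ in $S$. The *rank* $r(S)$ is the rank of the lattice of weights of $B$-semi-invariant rational functions on $S$. Put $d=\dim N$ and $r=\dim\mathfrak a$. Taking $B\subset P$, one reads off from (A) that
$$r(S)=r,\qquad c(S)=\dim S-d-r.\tag{9}$$
For general $y\in M$, the *corank* $\operatorname{cork}M$ is the rank of the restriction of $\omega$ to $(\mathfrak gy)^\angle$. The *defect* $\operatorname{def}M$ is the dimension of its kernel $\mathfrak gy\cap(\mathfrak gy)^\angle$.

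The following corollary contains the numerical statements of [TZ, Thms. 3 and 7]. It follows at once from the Theorem and the results of Knop and Vinberg on $T^*S$. We give a direct proof instead, which reproves those results. It uses Chevalley's restriction theorem and Richardson's theorem [R]: *if $Q$ is a parabolic subgroup of a connected reductive group, with Levi subgroup $L$, then the Lie algebra of its unipotent radical contains an element whose centralizer in the whole group has dimension $\dim L$.*

**Corollary.** *Under the hypotheses of the Theorem, $\overline{\Phi(M)}=G(\mathfrak a\oplus\bar{\mathfrak n})$, and*
$$\operatorname{def}M=r(S),\qquad\operatorname{cork}M=2c(S)+\dim M-2\dim S.$$
*In particular, $\operatorname{cork}M=2c(S)$ if $S$ is Lagrangian.*

*Proof.* Put $E'=\mathfrak a\oplus\bar{\mathfrak n}$, and let $\mathfrak m$ be the centralizer of $a$ in $\mathfrak g$. By (5), $\gamma$ and $\lambda$ act in the same way on $\mathfrak m$. Hence
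$$E\cap\mathfrak m=E'\cap\mathfrak m=\mathfrak a\oplus(\bar{\mathfrak n}\cap\mathfrak m)=:D.$$
The space $E$ is stable under the group $K=Z_G(H)\exp(\mathfrak g_{>0})$, whose Lie algebra contains $E$. Since $\operatorname{ad}a$ is semisimple, $E=[E,a]+D$. So the action map $K\times D\to E$ has surjective differential at $(1,a)$, and $\overline{GE}=\overline{GD}$. The same argument with $\bar P$ in place of $K$ gives $\overline{GE'}=\overline{GD}$. The set $GE'$ is closed, because $E'$ is stable under the parabolic subgroup $\bar P$. By (6), $\overline{\Phi(M)}=GE'$.

We make three observations about this variety.

* Its dimension is at most $\dim G/\bar P+\dim E'=2d+r$.
* Its general orbits have codimension at least $r$. Indeed, it contains $\mathfrak a$, and by Chevalley's theorem there are $r$ invariant polynomials on $\mathfrak g$ whose restrictions to $\mathfrak a$ are algebraically independent.
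* It contains an orbit of dimension $2d$. Indeed, Richardson's theorem gives $e\in\bar{\mathfrak n}\cap\mathfrak m$ whose centralizer in $\mathfrak m$ has dimension $\dim L$. By the Jordan decomposition, this is the centralizer of $a+e$ in $\mathfrak g$.

It follows that $\dim GE'=2d+r$ and that the general orbits in $GE'$ have dimension $2d$.

Let $y\in M$ be general. By (2) and generic smoothness, $\dim\mathfrak gy=\operatorname{rk}d_y\Phi=2d+r$. By (1), $\ker d_y\Phi=(\mathfrak gy)^\angle$. Therefore
$$\operatorname{def}M=\dim Gy-\dim G\Phi(y)=r,$$
$$\operatorname{cork}M=\dim(\mathfrak gy)^\angle-\operatorname{def}M=\dim M-2d-2r.$$
Now apply (9). $\qquad\blacksquare$

For example, let $S$ be any $G$-stable Lagrangian subvariety of $T^*Y$, where $Y$ is a smooth $G$-variety. Applying the Corollary to $S$ and to the zero section gives $c(S)=c(Y)$ and $r(S)=r(Y)$. This is [TZ, Cor. 1], and for conormal bundles it is Panyushev's result.

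## References

[BB] A. Białynicki-Birula, *Some theorems on actions of algebraic groups*, Ann. of Math. 98 (1973), 480–497.

[BLV] M. Brion, D. Luna, Th. Vust, *Espaces homogènes sphériques*, Invent. Math. 84 (1986), 617–632.

[I] B. Iversen, *A fixed point formula for action of tori on algebraic varieties*, Invent. Math. 16 (1972), 229–236.

[K1] F. Knop, *Weylgruppe und Momentabbildung*, Invent. Math. 99 (1990), 1–23.

[K2] F. Knop, *The asymptotic behavior of invariant collective motion*, Invent. Math. 116 (1994), 309–328.

[LR] D. Luna, R. W. Richardson, *A generalization of the Chevalley restriction theorem*, Duke Math. J. 46 (1979), 487–496.

[P] D. I. Panyushev, *On the conormal bundle of a $G$-stable subvariety*, Manuscripta Math. 99 (1999), 185–202.

[R] R. W. Richardson, *Conjugacy classes in parabolic subgroups of semisimple algebraic groups*, Bull. London Math. Soc. 6 (1974), 21–24.

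[T] D. A. Timashev, *Homogeneous Spaces and Equivariant Embeddings*, Encyclopaedia Math. Sci. 138, Springer, 2011.

[TZ] D. A. Timashev, V. S. Zhgoon, *Hamiltonian actions on symplectic varieties with invariant Lagrangian subvarieties*, arXiv:1109.5239 (2011).

[V] E. B. Vinberg, *Commutative homogeneous spaces and co-isotropic symplectic actions*, Russian Math. Surveys 56 (2001), 1–60.

[Z] V. S. Zhgoon, *On the local structure theorem and equivariant geometry of cotangent bundles*, J. Lie Theory 23 (2013); arXiv:1001.1421.
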